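\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareRobustCommand{\qbinom}{\genfrac[]{0pt}{}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ADO}{\mathrm{ADO}}
\newcommand{\CGP}{\mathrm{CGP}}
\newcommand{\WRT}{\mathrm{WRT}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\fl}{\mathfrak{l}}

\begin{document}

\title{ADO invariants and Habiro's series modulo large primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Habiro's series of a knot, taken at a $p$th root
of unity, is the Akutsu--Deguchi--Ohtsuki (ADO) invariant divided by the
Alexander polynomial. The proof compares the ADO polynomials of orders $p$
and $p\ell$ modulo a large prime $\ell$, and needs no convergent state sum.
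A degree count then gives the formulas of Beliakova and Hikami for double
twist knots and their $0$-surgeries. It gives them for all knots of Seifert
genus one, as those authors conjectured.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Habiro \cite{Ha}, every $0$-framed knot $K$ has Laurent
polynomials $a_n(K;q)\in\Z[q^{\pm1}]$, with $a_0=1$, for which the series
\begin{equation}\label{habiro}
 J_K(x,q)=\sum_{n\ge0}a_n(K;q)\,\sigma_n(x,q),\qquad
 \sigma_n(x,q)=\prod_{i=1}^n\bigl(x+x^{-1}-q^i-q^{-i}\bigr),
\end{equation}
becomes the normalized $N$-colored Jones polynomial at $x=q^N$. At the root
of unity $e_p=\exp(2\pi i/p)$ we have
\begin{equation}\label{sigma}
 \sigma_p(x,e_p)=x^p+x^{-p}-2=x^{-p}(x^p-1)^2,\qquad
 \sigma_{n+kp}(x,e_p)=\sigma_n(x,e_p)\,\sigma_p(x,e_p)^k .
\end{equation}
Thus $J_K(x,e_p)$ lies in the $(x^p-1)$-adic completion of
$\Z[e_p][x^{\pm1}]$.

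At $e_p$, quantum $\mathfrak{sl}_2$ also has $p$-dimensional modules
$V_\lambda$ of arbitrary highest weight $\lambda\in\C$. They define the ADO
polynomial $\ADO_K(x,e_p)$, where $x=e_p^{\lambda+1}$ \cite{ADO}, and the
Costantino--Geer--Patureau (CGP) invariants of $3$-manifolds \cite{CGP}.

Beliakova and Hikami \cite{BH} expressed the ADO polynomials through
Habiro's series, and made the relation explicit for double twist knots.
Their argument rests on the work of Willetts \cite{W1}. He constructs an
infinite state sum $F_\infty$ in a completed two-variable ring, identifies
it with the action of the universal invariant on a Verma module, and
factors it at roots of unity with the help of the Melvin--Morton--Rozansky
theorem. Martel and Willetts \cite{MW} later obtained the factorization from
braid actions and MacMahon's theorem. Given this, one matches $F_\infty$
with \eqref{habiro} by a uniqueness theorem for interpolation. The double
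twist knots are then treated in \cite{BH} with the multisums of Lovejoy and
Osburn \cite{LO}.

The purpose of this note is to reach the same results without $F_\infty$.
We start from the elementary fact that the ADO and colored Jones
polynomials agree at integer weights. This only says that
$\ADO_K(x,e_r)\equiv J_K(x,e_r)$ modulo the first power of $x^r-1$. But let
$r=p\ell$ with $\ell\equiv1\pmod p$ prime. In characteristic $\ell$ the root
$e_r$ becomes $e_p$, and
\[
 x^r-1\quad\text{becomes}\quad(x^p-1)^\ell .
\]
So a first order statement at $e_r$ gives a statement of order $\ell$ at
$e_p$, and we let $\ell$ grow. No convergence estimate, universal invariant
or interpolation theorem is needed. Neither is the Melvin--Morton--Rozansky
theorem, nor any formula for particular knots.

\section{Our results}

We normalize the Alexander polynomial by $\Delta_K(t)=\Delta_K(t^{-1})$ and
$\Delta_K(1)=1$. The first result is \cite[Thm.~2.1]{BH}.

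\begin{theorem}\label{main1}
For every knot $K$ and every $p\ge1$,
\[
 J_K(x,e_p)=\frac{\ADO_K(x,e_p)}{\Delta_K(x^p)}
\]
in the $(x^p-1)$-adic completion of $\Z[e_p][x^{\pm1}]$.
\end{theorem}

\noindent{\bf Example.} The figure-eight knot has $a_n=1$ for all $n$ and
$\Delta_K(x^p)=1-\sigma_p$. Hence
$\ADO_K(x,e_p)=\sigma_0+\dots+\sigma_{p-1}$. In characteristic $\ell$ the
polynomial of order $p\ell$ becomes
\[
 (\sigma_0+\dots+\sigma_{p-1})(1+\sigma_p+\dots+\sigma_p^{\ell-1}),
\]
and the second factor approximates $1/\Delta_K(x^p)$. The proof shows that
this happens for every knot.

\medskip

A double twist knot bounds a plumbing of two twisted annuli, so it has genus
at most one. The next two theorems therefore contain
\cite[Thms.~2.2 and 2.3]{BH}, and they prove \cite[Conj.~2.5]{BH}.

\begin{theorem}\label{main2}
Let $K$ have Seifert genus at most one. Then for every $p\ge1$
\[
 \ADO_K(x,e_p)=\sum_{n=0}^{p-1}a_n(K;e_p)\,\sigma_n(x,e_p).
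\]
Moreover $a_{n+kp}(K;e_p)=a_n(K;e_p)\,a_k(K;1)$ for all $n,k\ge0$, and
\[
 \Delta_K(t)^{-1}=\sum_{k\ge0}a_{kp}(K;e_p)\,(t+t^{-1}-2)^k .
\]
\end{theorem}

Let $M$ be the result of $0$-surgery on $K$, let $p>1$ be odd, and put
$\{y\}=e_{2p}^y-e_{2p}^{-y}$. In the normalization of \cite{BH}, the CGP and
Witten--Reshetikhin--Turaev (WRT) invariants are
\begin{align*}
 \CGP(M,\lambda)&=\frac1{\{p\lambda\}^2}\sum_{n=0}^{p-1}
   \{\lambda+2n+1\}^2\,\ADO_K(e_p^{\lambda+2n+1},e_p),\\
 \WRT(M)&=\sum_{n=0}^{p-1}\{2n+1\}^2\,J_K(e_p^{2n+1},e_p).
\end{align*}

\begin{theorem}\label{main3}
If $K$ has Seifert genus at most one and $\lambda\in\C/2\Z$,
$\lambda\neq0,1$, then
\[
 \CGP(M,\lambda)=\frac{\WRT(M)}{\{p\lambda\}^2}+p\,a_{p-1}(K;e_p).
\]
\end{theorem}

We do not revisit the computations for torus knots in \cite{BH}.

Several ingredients have earlier sources. Lemma~\ref{values} is well known,
see \cite{CGP2}. Lemma~\ref{trace} is a formal version of the factorization
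in \cite{W1,MW}, and the use of the Burau matrix goes back to Rozansky
\cite{Ro}. Comparing roots of unity whose orders differ by a prime is basic
to Habiro's cyclotomic completions \cite{Ha2}, and to the Frobenius gluing
of Garoufalidis and Wheeler \cite{GW}. Willetts \cite{W2} deduced from his
theorem that $\ADO_K(x,e_r)$ approximates $F_\infty$ modulo a prime power
$r$. What we add is the opposite direction: congruences of this kind can be
proved directly, and they imply the theorem. Finally, Lemma~\ref{genus} is
the genus bound of L\'opez Neumann and van der Veen \cite{LV1,LV2}. We
include a proof, which is a one-sided version of the band argument of
\cite{KT,LV2}.

\section{Proofs}

\subsection{Preliminaries}

We use the standard conventions for unrolled quantum $\mathfrak{sl}_2$
\cite{CGP}. Fix $r\ge2$ and set $\xi=e_{2r}$, $q=\xi^2$, $\sK=\xi^H$ and
$[y]=(\xi^y-\xi^{-y})/(\xi-\xi^{-1})$. The module $V_\lambda$ has a basis
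$v_0,\dots,v_{r-1}$ with
\[
 Hv_i=(\lambda-2i)v_i,\qquad Fv_i=v_{i+1},\qquad
 Ev_i=[i][\lambda+1-i]\,v_{i-1},
\]
where $v_{-1}=v_r=0$. The coproduct sends $E$ to $1\otimes E+E\otimes\sK$
and $F$ to $\sK^{-1}\otimes F+F\otimes1$. The antipode sends $E$ to
$-E\sK^{-1}$ and $F$ to $-\sK F$. The braiding is the flip composed with
\[
 R=\xi^{H\otimes H/2}\sum_{k=0}^{r-1}
   \frac{(\xi-\xi^{-1})^k}{[k]!}\,\xi^{k(k-1)/2}\,E^k\otimes F^k ,
\]
and the pivotal element is $\sK^{1-r}$. A $0$-framed $(1,1)$-tangle with
closure $K$ acts on $V_\lambda$ by the scalar $\ADO_K(x,e_r)$, where
$x=q^{\lambda+1}$. For $r=1$ the invariant is $1$. The colored Jones
polynomial is defined by the same formulas for generic $\xi$, with the
$N$-dimensional irreducible module, the untruncated $R$-matrix and the
pivotal element $\sK$.

Put $s=\xi^\lambda$ and $t=s^{-2}=q/x$. We write
$(X;q)_k=\prod_{h=0}^{k-1}(1-Xq^h)$, and $\qbinom ik_q$ for the Gaussian
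binomial. For $i=c+k$ the definitions give
\begin{gather*}
 \frac{(\xi-\xi^{-1})^k}{[k]!}\,\xi^{k(k-1)/2}E^kv_i
   =s^kq^{-kc}\qbinom ik_q(tq^c;q)_k\,v_c,\\
 \xi^{H\otimes H/2}(v_c\otimes v_{j+k})
   =\xi^{\lambda^2/2}s^{-i-j}q^{c(j+k)}\,v_c\otimes v_{j+k}.
\end{gather*}
Identify $V_\lambda^{\otimes m}$ with
$\C[y_1,\dots,y_m]/(y_1^r,\dots,y_m^r)$ by
\[
 y_1^{i_1}\cdots y_m^{i_m}
 =s^{i_1+2i_2+\dots+mi_m}\,v_{i_1}\otimes\dots\otimes v_{i_m}.
\]
Then a positive crossing acts on two adjacent variables as
$\xi^{\lambda^2/2}\check R$, where
\begin{equation}\label{R}
 \check R(y_1^iy_2^j)=\sum_{c+k=i}\qbinom ik_q\,(tq^j)^c\,(tq^c;q)_k\;
 y_1^{j+k}y_2^c .
\end{equation}

Formula \eqref{R} does not involve $r$. We use it to define a
degree-preserving operator on $\Lambda[y_1,y_2]$, where
$\Lambda=\Z[q^{\pm1},x^{\pm1}]$ and $t=q/x$. This operator is invertible,
because it sends $y_1^iy_2^j$ to $(tq^j)^iy_1^jy_2^i$ plus terms of higher
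degree in $y_1$.

Fix a braid word $\beta$ with $m$ strands and writhe $w$ whose closure is
$K$. The number $\nu=(m-1-w)/2$ is an integer, since $\beta$ induces an
$m$-cycle. The word $\beta$ acts on $\Lambda[y_1,\dots,y_m]$ through
$\check R^{\pm1}$. On linear forms, \eqref{R} reads
\[
 y_1\mapsto(1-t)y_1+ty_2,\qquad y_2\mapsto y_1,
\]
so there $\beta$ acts by its Burau matrix $B(t)$. Delete the first row and
column of $B(t)$ to get $B'(t)$, and put
\[
 D(t;z)=t^\nu\det\bigl(I-zB'(t)\bigr),\qquad D(t)=D(t;1).
\]
It is classical that $D(t)$ equals $\Delta_K(t)$ up to a unit $\pm t^j$
\cite[Ch.~3]{Bi}. Also $D(1)=1$, because $B(1)$ is the matrix of an
$m$-cycle and so $B'(1)$ is nilpotent.

For a monomial $\mu$ in $y_2,\dots,y_m$ of degree $|\mu|$, let
$\langle\mu\rangle\in\Lambda$ be the coefficient of $\mu$ in $\beta(\mu)$.
Define the formal power series
\[
 Z(q;z)=t^{-\nu}\sum_\mu\langle\mu\rangle\,(z/q)^{|\mu|}\in\Lambda[[z]].
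\]
We will never substitute a value for $z$ in this series.

\begin{lemma}\label{trace}
For every $r\ge1$ the product $A_r(z)=Z(e_r;z)\,D(x^{-r};z^r)$ is a
polynomial in $z$, and $A_r(1)=\ADO_K(x,e_r)$. In particular
$\ADO_K(x,e_r)\in\Z[e_r][x^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $q=e_r$, so that $t^r=x^{-r}$. We have
$(X;q)_{k+r}=(1-X^r)(X;q)_k$. By the $q$-binomial theorem this gives
$\qbinom{i+r}k_q=\qbinom ik_q+\qbinom i{k-r}_q$. Inserting both identities
into \eqref{R}, we get
\[
 \check R(y_1^rf)=\bigl((1-t^r)y_1^r+t^ry_2^r\bigr)\check R(f),\qquad
 \check R(y_2^rf)=y_1^r\,\check R(f).
\]
Rules of this form pass to inverses and products. Hence
\begin{equation}\label{semilinear}
 \beta(uf)=\phi(u)\,\beta(f)
\end{equation}
for all polynomials $u$ in $y_1^r,\dots,y_m^r$, where $\phi$ is the linear
substitution of these $r$th powers with matrix $B(t^r)$.

Call a monomial \emph{reduced} if all its exponents are less than $r$. Each
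monomial in $y_2,\dots,y_m$ is uniquely a product $u\mu$, with $\mu$ reduced
and $u$ a monomial in $y_2^r,\dots,y_m^r$. Since $\beta(\mu)$ is homogeneous
of degree $|\mu|$, its only term with reduced part $\mu$ is
$\langle\mu\rangle\mu$. So \eqref{semilinear} shows that
$\langle u\mu\rangle$ is $\langle\mu\rangle$ times the coefficient of $u$ in
$\phi(u)$. Summed over all $u$ of degree $rd$, these coefficients give the
trace of $B'(t^r)$ on the $d$th symmetric power. For any square matrix $C$
one has $\sum_d\operatorname{tr}(S^dC)z^d=\det(I-zC)^{-1}$, as is seen by
making $C$ triangular. Therefore
\[
 A_r(z)=t^{(r-1)\nu}\sum_{\mu\ \mathrm{reduced}}
        \langle\mu\rangle\,(z/q)^{|\mu|},
\]
which is a polynomial. For $r=1$ it equals $1$.

For $r\ge2$, compute $\ADO_K$ by closing the strands $2,\dots,m$ of $\beta$
and applying the result to $v_0$. The pivotal element acts on $v_i$ by
$s^{1-r}q^{-i}$. The framing is corrected by the $(-w)$th power of the twist
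$\xi^{\lambda^2/2}s^{1-r}$. The powers of $\xi^{\lambda^2/2}$ cancel, and
$s^{(1-r)(m-1-w)}=t^{(r-1)\nu}$. The result is $A_r(1)$.
\end{proof}

\begin{lemma}\label{values}
For $r\ge2$ we have, in $\Z[e_r][x^{\pm1}]$,
\[
 \ADO_K(x,e_r)\equiv\sum_{n<r}a_n(K;e_r)\,\sigma_n(x,e_r)\pmod{x^r-1}.
\]
\end{lemma}

\begin{proof}
The polynomial $x^r-1$ is monic with simple roots. So it suffices to compare
values at $x=e_r^N$ for $1\le N\le r$, where the right side is the colored
Jones value $J_K(e_r^N,e_r)$. In $V_{N-1}$ the vectors $v_i$ with $i\ge N$
span a submodule, and the quotient is the $N$-dimensional module
specialized at $\xi=e_{2r}$. By naturality, the tangle acts on the quotient
by the scalar $\ADO_K(e_r^N,e_r)$. On this quotient the truncated and
untruncated $R$-matrices agree, and $\sK^{1-r}=(-1)^{N-1}\sK$. The sign
enters the closed braid and its framing correction to the even power
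$m-1-w$. Hence the scalar is $J_K(e_r^N,e_r)$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Write $a_n=a_n(K;e_p)$ and $\sigma_n=\sigma_n(x,e_p)$, and fix $k\ge1$. Take
a prime $\ell\ge2k$ with $\ell\equiv1\pmod p$. Put $r=p\ell$, and let $\fl$
be a maximal ideal of $\Z[e_r]$ containing $\ell$. Modulo $\fl$ we have
$(e_\ell-1)^\ell\equiv0$, hence $e_\ell\equiv1$ and
\[
 e_p=e_r^{\,\ell}=e_r\,e_\ell^{(\ell-1)/p}\equiv e_r .
\]
Thus $Z(e_r;z)\equiv Z(e_p;z)$, and so
\[
 A_r(z)\,D(x^{-p};z^p)\equiv A_p(z)\,D(x^{-r};z^r)\pmod\fl .
\]
By Lemma~\ref{trace} both sides are polynomials in $z$, and setting $z=1$
gives
\begin{equation}\label{key}
 \ADO_K(x,e_r)\,D(x^{-p})\equiv\ADO_K(x,e_p)\,D(x^{-r})\pmod\fl .
\end{equation}

Now reduce \eqref{key} modulo the ideal $\bigl(\fl,(x^p-1)^{2k}\bigr)$. This
ideal contains $x^r-1\equiv(x^p-1)^\ell$. So $D(x^{-r})$ becomes $D(1)=1$.
By Lemma~\ref{values} and \eqref{sigma}, $\ADO_K(x,e_r)$ becomes
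$\sum_{n<kp}a_n\sigma_n$. Therefore
\[
 G=\ADO_K(x,e_p)-D(x^{-p})\sum_{n<kp}a_n\sigma_n
\]
vanishes modulo this ideal.

But $G$ does not depend on $\ell$. Its coordinates in the free
$\Z[e_p]$-module $\Z[e_p][x^{\pm1}]/(x^p-1)^{2k}$ thus lie in maximal ideals
above infinitely many primes $\ell$, so they are zero. As $k$ was arbitrary,
\[
 \ADO_K(x,e_p)=D(x^{-p})\,J_K(x,e_p).
\]
For $p=1$ this says $D(x^{-1})J_K(x,1)=1$. Since $J_K$ is invariant under
$x\mapsto x^{-1}$, so is $D$. Together with $D(1)=1$ this gives
$D=\Delta_K$. \hfill$\Box$

\subsection{Proof of Theorem \ref{main2}}

The genus enters through the following bound.

\begin{lemma}\label{genus}
If $K$ has a Seifert surface of genus $g$, then no power of $x$ higher than
$g(p-1)$ occurs in $\ADO_K(x,e_p)$.
\end{lemma}

\begin{proof}
We may assume $p\ge2$. Draw the surface as a disk with $2g$ bands attached
along its top edge, with $K$ running clockwise around the disk. Replace full
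twists of the bands by curls, so that the whole surface shows the same face.
The diagram of $K$ has writhe $0$, since each crossing of bands gives two
crossings of each sign. Every vertical piece of a band carries
$W=V\otimes V^*$, where $V=V_\lambda$. Cut $K$ along the bottom edge of the
disk, and pull its right end up to the top. The resulting tangle acts as
\[
 V\longrightarrow V\otimes(V^*\otimes V)^{\otimes4g}
 =W^{\otimes4g}\otimes V\xrightarrow{\ T\otimes1\ }V .
\]
The first map consists of $4g$ cups $\C\to V^*\otimes V$. The map $T$ is
composed of crossings, caps and cups of bands, with $2g$ more caps than
cups.

In the bases built from the $v_i$ and their duals, all these maps have
entries in $\C[s^{\pm1}]$. Call the highest power of $s$ in a matrix its
degree. The degrees of the generators are bounded as follows.
\[
 \begin{array}{c|cccc}
      & E & F & \sK & \sK^{-1}\\ \hline
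  V   & 1 & 0 & 1   & -1\\
  V^* & 0 & 1 & -1  & 1
 \end{array}
\]
By the coproduct formulas, $E$ and $F$ have degree at most $0$ on $W$. The
action of $H$ on $W$ does not depend on $\lambda$. Hence $R^{\pm1}$ has
degree at most $0$ on $W\otimes W$, and so has every crossing of bands.

The cup $\C\to V^*\otimes V$ inserts $\sK^{p-1}$ on $V$, so it has degree
$p-1$. The cap $V\otimes V^*\to\C$ inserts $\sK^{1-p}$, so it has degree
$1-p$. The cup and cap of the opposite orientation are constant. A cup of a
band consists of one cup of each orientation, and likewise for a cap. The
total degree is therefore at most $4g(p-1)-2g(p-1)=2g(p-1)$. Since
$x=e_ps^2$, the lemma follows.
\end{proof}

Write $\Delta_K(t)=\sum_jd_j(t+t^{-1}-2)^j$, and set $a_n=0$ for $n<0$. By
Theorem~\ref{main1} and \eqref{sigma},
\begin{equation}\label{b}
 \ADO_K(x,e_p)=\sum_{n\ge0}b_n\sigma_n,\qquad b_n=\sum_jd_j\,a_{n-jp}.
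\end{equation}
In particular $\ADO_K(x,e_p)$ is invariant under $x\mapsto x^{-1}$. By
Lemma~\ref{genus} it is then a polynomial of degree at most $g(p-1)$ in
$x+x^{-1}$, that is, a linear combination of
$\sigma_0,\dots,\sigma_{g(p-1)}$.

Expansions in the $\sigma_n$ are unique. Indeed, if $\sum c_n\sigma_n=0$,
then the partial sum over $n<kp$ is divisible by $(x^p-1)^{2k}$ and has all
exponents strictly between $-kp$ and $kp$, so it vanishes. We conclude that
\begin{equation}\label{recurrence}
 b_n=0\qquad\text{for } n>g(p-1).
\end{equation}

Now let $g\le1$. Then $\Delta_K(t)=1-c\,(t+t^{-1}-2)$ for an integer $c$,
and $b_n=a_n-c\,a_{n-p}$. For $n<p$ we have $b_n=a_n$, so \eqref{b} and
\eqref{recurrence} give the formula for $\ADO_K$. For $n\ge p$,
\eqref{recurrence} reads $a_n=c\,a_{n-p}$. Hence $a_{n+kp}=c^ka_n$ for all
$n,k\ge0$. Taking $n=0$ gives $a_{kp}(K;e_p)=c^k$, and the case $p=1$ gives
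$a_k(K;1)=c^k$. The two remaining identities follow. \hfill$\Box$

\medskip
\noindent{\bf Remark on Theorem \ref{main2}.}
Formulas \eqref{b} and \eqref{recurrence} hold in every genus. They express
the ADO polynomial through finitely many Habiro coefficients, and they
replace periodicity by a linear recurrence. For instance, the torus knot
$T_{(2,5)}$ has $g=2$ and $(d_0,d_1,d_2)=(1,3,1)$. So
$a_n+3a_{n-p}+a_{n-2p}=0$ for $n>2(p-1)$.

\subsection{Proof of Theorem \ref{main3}}

Put $f(x)=(x+x^{-1}-2)\,\ADO_K(x,e_p)$. By Theorem~\ref{main2} the exponents
of $f$ lie in $[-p,p]$, and $x^p$ and $x^{-p}$ both have coefficient
$a_{p-1}$. Let $f_0$ be the constant term. Since $p$ is odd,
\[
 S(\lambda):=\sum_{n=0}^{p-1}f(e_p^{\lambda+2n+1})
 =p\,f_0+p\,a_{p-1}\bigl(e_p^{p\lambda}+e_p^{-p\lambda}\bigr).
\]
As $\{y\}^2=e_p^y+e_p^{-y}-2$, we have
$S(\lambda)=\{p\lambda\}^2\,\CGP(M,\lambda)$. Lemma~\ref{values} gives
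$S(0)=\WRT(M)$. Finally $S(\lambda)-S(0)=p\,a_{p-1}\{p\lambda\}^2$, which is
the claim. \hfill$\Box$

\end{document}
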